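\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\def\proof{\medskip\noindent {\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}

\begin{document}

\title{\bf The geometric $q$-character formula beyond real simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
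\maketitle

\begin{abstract}
Hernandez and Leclerc expressed the $q$-characters of Kirillov-Reshetikhin modules
through Euler characteristics of quiver Grassmannians. Using non-generic kernels, we extend
their formula to infinite families of non-real simple modules, in every untwisted type of rank
at least two. For $\g$ simply laced with Coxeter number $h$, we prove that \emph{all} simple
objects of the category $\CC_\ell$ have such a formula if and only if $(h-2)(\ell-1)\le 4$.
For every $\g\neq\mathfrak{sl}_2$ we show that some simple module has no such formula,
whatever module over the Jacobian algebra is used.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}

Fix a complex simple Lie algebra $\g$, and consider the finite-dimensional modules over the
untwisted quantum affine algebra $U_q(\hg)$, where $q$ is not a root of unity.
In \cite{HL2}, Hernandez and Leclerc attached to $\g$ a Jacobian algebra $A$, and to each
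simple module $L(m)$ of their category $\CC^-$ two injective $A$-modules $I(m)^-$ and $I(m)^+$.
When $L(m)$ is a Kirillov-Reshetikhin module, they proved \cite[Theorem 4.8]{HL2} that its
truncated $q$-character is
\begin{equation}\label{HL}
\chi_q^-(L(m)) = m\,F_K .
\end{equation}
Here $K$ is the kernel of a generic homomorphism $I(m)^-\to I(m)^+$, and $F_K$ is the generating
polynomial of the Euler characteristics of its Grassmannians of submodules. They conjectured the same
formula for every real simple module, that is, every simple module with a simple tensor square.

Formula (\ref{HL}) has since been proved whenever the class of $L(m)$ is a cluster monomial.
This follows from the work of Qin \cite{Q} in types $A$, $D$, $E$, and of Kashiwara, Kim, Oh and Park
\cite{KKOP2} in general; see also \cite{CFM}. These modules are all real, and Sakamoto
\cite{S1,S2} showed that they exhaust the real modules in subcategories of acyclic cluster type.
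For arbitrary simple modules, Negu\c{t} \cite{N} gave a description of a different nature,
by critical $K$-theory (see also \cite{VV}), and he remarked that Euler characteristics should not
be expected to suffice.

The generic kernel does give wrong answers for some non-real modules (Example~\ref{exD4}).
But one may ask whether another $A$-module gives the right one. The Kronecker quiver
suggests that it might: there, the dual canonical basis elements which are not cluster
monomials are the cluster characters of the indecomposable regular representations
\cite{CZ,La}, and most of these are not generic.

Our first main result (Theorem~\ref{thmA}) establishes (\ref{HL}), with $K$ the kernel of
a suitably chosen homomorphism $I(m)^-\to I(m)^+$, for every simple module which commutes with
all the variables of some cluster outside a subquiver whose components have finite, affine or tubular type.
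It holds in all types. The empty subquiver corresponds to the known case of cluster monomials,
which is an input of the proof. As soon as $\g\ne\mathfrak{sl}_2$, the theorem covers infinitely many
non-real modules. We construct them as symmetric powers with respect to an $R$-matrix, in the manner of the
imaginary Schur-Weyl duality for quiver Hecke algebras \cite{KM,M}.

Our second main result says how far one can go. For every $\g\neq\mathfrak{sl}_2$, there is a simple
module for which (\ref{HL}) holds with no $A$-module $K$ at all (Theorem~\ref{thmB}).
For $\g$ simply laced we locate the exact threshold (Theorem~\ref{thmC}): every simple object of the
category $\CC_\ell$ of \cite{HL1} satisfies (\ref{HL}) for some $K$ if and only if
\[
(h-2)(\ell-1)\le 4,
\]
where $h$ is the Coxeter number. When the inequality is strict, all simple objects are cluster monomials.
The four cases of equality, which contain non-real modules, and the converse appear to be new.
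The obstruction is elementary. A module $K$ with the required $F$-polynomial would
yield a map $\PP^1\to\PP^1$ of degree $5$ with more ramification than the Riemann-Hurwitz formula allows.
We do not determine the threshold in the non simply laced types, and we make no claim about
real modules other than those covered by Theorem~\ref{thmA}.

The paper is organized as follows. Section~\ref{sec-def} fixes the notation and states the results that we quote.
Section~\ref{sec-F} collects properties of the cluster expansions of simple modules.
Theorem~\ref{thmA} is stated and proved in Section~\ref{sec-pos}, and Theorems~\ref{thmB} and~\ref{thmC} in
Section~\ref{sec-neg}. An appendix lists the subquivers used in the last proof.

\section{Definitions and notation}\label{sec-def}

\subsection{Cluster algebras and the category $\CC^-$}

Let $(c_{ii'})_{i,i'\in I}$ be the Cartan matrix of $\g$, with minimal symmetrizer $(d_i)$.
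Consider the quiver on $I\times\Z$ with arrows
\[
(i,r)\longrightarrow (i',\,r+d_ic_{ii'}+d_{i'}-d_i),\qquad (c_{ii'}\neq 0).
\]
As in \cite{HL2}, $G^-$ is the part $r\le 0$ of one of its two connected components, and $W^-$ is
the vertex set of $G^-$. The simple objects of $\CC^-$ are the modules $L(m)$, where $m$ is a monomial in the
$Y_{i,r}$, $(i,r)\in W^-$. Put $z_{i,r}=\prod_{k\ge0,\ r+2kd_i\le0}Y_{i,r+2kd_i}$, and define the
integer vector $g(m)$ by $m=z^{g(m)}$. All vectors indexed by $W^-$ have finite support, and $[a]_+=\max(a,0)$.

The truncated $q$-character identifies $K_0(\CC^-)$ with the cluster algebra with initial seed
$\Sigma_0=((z_{i,r}),G^-)$ \cite[Theorem 5.1]{HL2}. We write $[L]$ for the class of a module $L$.
Every cluster monomial is the class of a real simple module \cite[Theorem 8.1]{KKOP2}, which we denote by the same letter.
(The $q$-characters of simple modules do not depend on $q$ \cite{GTL}, so we may take $q$ transcendental,
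as in \cite{KKOP1,KKOP2}.)

A \emph{seed} is always obtained from $\Sigma_0$ by finitely many mutations. For a seed $\Sigma$
with cluster $(X_j)_{j\in W^-}$ we put
\[
b_{jk}=\#\{k\to j\}-\#\{j\to k\},\qquad y_k=\prod_j X_j^{b_{jk}},
\]
and we denote by $X'_k$ the new variable of $\mu_k\Sigma$. A set $J$ of vertices is identified with the full
subquiver on $J$. In the initial seed we have $y_{i,r}=A_{i,r-d_i}^{-1}$, and $[L(m)]/m$ is a polynomial in
the $y_{i,r}$ with constant term $1$ \cite[\S4.5.1]{HL2}.

\subsection{Quivers with potentials}

\subsubsection{The algebra $A$}
Let $A$ be the Jacobian algebra of the potential on $G^-$ defined in \cite[\S4.1]{HL2}.
Let $S_j$ be the simple module at $j\in W^-$, and $I_j$ the injective module with socle $S_j$. Put
\[
I(m)^{\pm}=\bigoplus_j I_j^{\oplus[\pm g_j(m)]_+}.
\]
For a finite-dimensional representation $M$ of a quiver, let
$F_M=\sum_e\chi(\mathrm{Gr}_e(M))\,y^e$, where $\mathrm{Gr}_e(M)$ is the variety of subrepresentations
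of dimension vector $e$.

The restrictions of the potential to the finite quivers $\{r\ge -N\}$ are rigid, with finite-dimensional
Jacobian algebras \cite[Proposition 4.17]{HL2}. We tacitly work in such a truncation, large enough to contain
all the vertices under consideration and their neighbours. Rigidity is preserved by mutation and by restriction
to a full subquiver \cite[Corollary 6.11, Proposition 8.9]{DWZ1}. So every seed carries a rigid potential.

\subsubsection{Decorated representations}\label{ssec-DWZ}
A decorated representation $(M,\nu)$ of a quiver with potential consists of a finite-dimensional module $M$ over the Jacobian
algebra and a vector $\nu\ge0$. Its $g$-vector is
\begin{equation}\label{gvec}
g_j=\dim\Ext^1(S_j,M)-\dim\Hom(S_j,M)+\nu_j=\dim\Ker\gamma_j-\dim M_j+\nu_j,
\end{equation}
where $\gamma_j\colon\bigoplus_{j\to k}M_k\to\bigoplus_{k\to j}M_k$ is the matrix of second derivatives
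of the potential. Suppose that the potential is non-degenerate, and let $(M',\nu')$ be the mutation of $(M,\nu)$ at $k$.
By \cite[Lemma 5.2]{DWZ2}, we have
\begin{equation}\label{mutF}
(1+y_k)^{a}F_M(y)=(1+y'_k)^{a'}F_{M'}(y')
\end{equation}
for some integers $a,a'$, and the expression $X^gF_M(y)$ is invariant under mutation.
For a decorated representation of a subquiver $J$, the invariance holds for mutations in $J$,
up to a Laurent monomial in the $X_j$, $j\notin J$. The integer
$\dim\End(M)+\sum_j g_j\dim M_j$, called the $E$-invariant, is also invariant under mutation \cite[Theorem 7.1]{DWZ2}.

\subsubsection{The Kronecker quiver}\label{ssec-Kr}
The indecomposable representations of $u\rightrightarrows v$ are the preprojective ones, of dimension $(n,n+1)$,
the preinjective ones, of dimension $(n+1,n)$, and the regular ones $R_n(\lambda)$, $\lambda\in\PP^1$, of
dimension $(n,n)$. By \cite{CZ}, the polynomials $\Phi_n=F_{R_n(\lambda)}$ satisfy
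\begin{equation}\label{Cheb}
\Phi_0=1,\qquad \Phi_1=1+y_v+y_uy_v,\qquad \Phi_{n+1}=\Phi_1\Phi_n-y_uy_v\Phi_{n-1}.
\end{equation}
The Newton polygon of $\Phi_n$ is $n$ times that of $\Phi_1$. The $g$-vectors of cluster monomials
are all the elements of $\Z^2$ except the vectors $(n,-n)$, $n\ge1$.

\subsection{$R$-matrices}

Let $M$ be a nonzero subquotient of a tensor product of simple modules, and let $L$ be simple. The renormalized $R$-matrix
gives a nonzero homomorphism $\mathbf{r}_{M,L}\colon M\otimes L\to L\otimes M$, and one has integers
$\Lambda(M,L)$ and $\Lambda(L,M)$. The following facts are in \cite[\S3]{KKKO} and \cite[\S\S2--4]{KKOP1}.
Here $X$ denotes a real simple module.
\begin{itemize}
\item[(R1)] $\Lambda(-,L)$ and $\Lambda(L,-)$ are additive on tensor products, and do not increase when passing to a
subquotient. If $M'$ is a subquotient of $M$ and $\Lambda(M',L)<\Lambda(M,L)$, the map
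$M'\otimes L\to L\otimes M'$ induced by $\mathbf{r}_{M,L}$ is zero.
\item[(R2)] For $L,L'$ simple, $\dd(L,L')=\frac12(\Lambda(L,L')+\Lambda(L',L))$ is the sum of the orders of the poles at $1$
of the two normalized $R$-matrices. The module $X\otimes L$ is simple if and only if $\dd(X,L)=0$; we then say
that $X$ and $L$ \emph{commute}. The module $L$ is real if and only if $\mathbf{r}_{L,L}$ is a scalar.
\item[(R3)] $X\otimes L$ has a simple head $X\hd L$ and a simple socle $L\hd X$. Each has multiplicity one, and they are
non-isomorphic unless $X$ and $L$ commute. Each of them determines $L$. Every composition factor $S$ satisfies
$\Lambda(X,S)\le\Lambda(X,L)$, with equality exactly for the head, and $\Lambda(S,X)\le\Lambda(L,X)$,
with equality exactly for the socle.
\item[(R4)] If $Y$ is real and commutes with $X$, then $\Lambda(X,Y\hd L)=\Lambda(X,Y)+\Lambda(X,L)$ and
$\Lambda(L\hd Y,X)=\Lambda(L,X)+\Lambda(Y,X)$.
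\end{itemize}
In any seed, $\Lambda$ extends to a skew-symmetric bilinear form on the group of Laurent monomials.
All seeds are $\Lambda$-admissible \cite{KKOP2}, so that
\begin{equation}\label{compat}
\Lambda(X_j,y_k)=-2\delta_{jk}.
\end{equation}
The sign in (\ref{compat}) fixes our choice between the tensor product and its opposite.
Properties (R1)--(R4) hold for both choices.

\section{Cluster expansions of simple modules}\label{sec-F}

In this section we fix a seed $\Sigma$ and a simple object $L$ of $\CC^-$. The first three lemmas are
essentially known; see \cite{KK,C,CFM}, and \cite{FQ} for the related freezing operators. We include short proofs.

\begin{Lem}\label{pointed}
We have $[L]=X^gF_L(y)$, where $F_L$ is a polynomial with nonnegative coefficients and constant term $1$.
The vector $g=g(L)$ determines $L$. Moreover
\[
\Lambda(X_j,L)=\Lambda(X_j,X^g),\qquad \dd(X_j,L)=\deg_{y_j}F_L .
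\]
\end{Lem}

\proof
In $\Sigma_0$, hence in every seed, $[L]$ is a Laurent monomial times a rational function of the $y_k$.
So any two of its monomials differ by a Laurent monomial in the $y_k$.
Choose a cluster monomial $Y$ of $\Sigma$ such that $Y[L]$ is a polynomial in the $X_j$.
Its terms are then the composition factors of $Y\otimes L$. Let $YX^g$ be the head. It has multiplicity one,
and by (R1) and (R4) it maximizes every $\Lambda(X_j,-)$, with maximum $\Lambda(X_j,Y)+\Lambda(X_j,L)$.
By (\ref{compat}), the other terms are of the form $YX^gy^e$ with $e\ge0$. Similarly the socle maximizes
every $\Lambda(-,X_j)$, whence $\Lambda(L,X_j)=\Lambda(X^g,X_j)+2\deg_{y_j}F_L$.
Finally $Y\hd L=YX^g$ determines $L$.
\cqfd

Suppose that a module has class $X^gF(y)$, where $F$ is a polynomial with constant term $1$. By positivity,
each composition factor $S$ has class $X^gy^eF_S$, with $y^eF_S\le F$ coefficientwise. Exactly one
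has $e=0$. We call it the \emph{leading factor}.

We say that $L$ is \emph{supported on $J$} if it commutes with $X_j$ for all $j\notin J$.
Equivalently, $F_L$ involves only the $y_j$ with $j\in J$. This property is preserved by mutations in $J$.
We write $F|_J$ for the specialization of $F$ at $y_j=0$ for all $j\notin J$.

\begin{Lem}\label{Laurent}
Let $e_j=0$, and let $P_e(y_j)$ be the coefficient of $y^e$ in $F_L$. If $X_j$ has exponent $-k<0$ in $X^gy^e$,
then $(1+y_j)^k$ divides $P_e$. In particular, if $L$ commutes with $X_j$, then no negative power of $X_j$ occurs in $[L]$.
\end{Lem}

\proof
The element $X^gy^eP_e(y_j)$ is a homogeneous component of $[L]$ for the gradings $\Lambda(X_i,-)$, $i\ne j$.
Since $X'_j$ is homogeneous, this component is a Laurent polynomial in the cluster of $\mu_j\Sigma$.
But $X_j$ is equal to $1+y_j$ times a Laurent monomial in that cluster.
\cqfd

\begin{Lem}\label{faces}
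\begin{itemize}
\item[{\rm(a)}] The terms of $X_j[L]$ of lowest degree in $y_j$ all belong to $[X_j\hd L]$, and those of highest degree all belong
to $[L\hd X_j]$. The part of $[L]$ of lowest (or highest) degree in $y_j$, multiplied by a suitable power of $X_j$, is the class of a simple module.
\item[{\rm(b)}] For every $J$, there is a simple module with $F$-polynomial $F_L|_J$ whose $g$-vector agrees with $g(L)$ on $J$.
The polynomial $F_L|_J$ depends only on $g(L)|_J$.
\item[{\rm(c)}] We have $F_L|_{\{j\}}=(1+y_j)^{[-g_j]_+}$, and the $g$-vector of $L$ in $\mu_j\Sigma$ is
\begin{equation}\label{trop}
g'_j=-g_j,\qquad g'_i=g_i+[b_{ij}]_+\,g_j-b_{ij}\min(g_j,0)\quad(i\ne j).
\end{equation}
\end{itemize}
\end{Lem}

\proof
The first assertion of (a) is (R3), read through Lemma~\ref{pointed} and (\ref{compat}). If $\deg_{y_j}F_L>0$, the head and the
socle are distinct, so both have $F$-polynomials of smaller degree in $y_j$. Iterating gives the second assertion.

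Repeated use of (a) gives the module required in (b), and it is supported on $J$. Take two simple modules supported on $J$ whose
$g$-vectors agree on $J$. After multiplication by monomials in the $X_j$, $j\notin J$, they remain simple and have
the same $g$-vector. So their $F$-polynomials coincide.

For (c), compare $L$ with $X_j^{g_j}$ or $(X'_j)^{-g_j}$ by means of (b). The element $X^g(1+y_j)^{[-g_j]_+}$ is the component
of $[L]$ of maximal degree for the gradings $\Lambda(X_i,-)$, $i\ne j$. This description is the same in both seeds,
and rewriting the element in $\mu_j\Sigma$ gives (\ref{trop}).
\cqfd

\begin{Lem}\label{divide}
If $L$ commutes with $X_j$, and $X_j$ has a positive exponent in every monomial of $[L]$, then $[L]/X_j$ is the class of a simple module.
\end{Lem}

\proof
The ring $K_0(\CC^-)$ is a polynomial ring \cite{FR}, and the $X_i$ are pairwise non-associated irreducible elements of it
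(a consequence of the Laurent phenomenon, see \cite{GLS}). There is a cluster monomial $Y$ not involving $X_j$ such that $X_j$
divides $Y[L]$. Hence $[L]=X_j\sum_S c_S[S]$, for some distinct simple modules $S$ and nonzero coefficients $c_S$.
Choose $S$ in this sum with $\Lambda(X_j,S)$ maximal. By (R3) the term $X_j\hd S$ cannot cancel, so $L=X_j\hd S$ and
$\Lambda(X_j,S)=\Lambda(X_j,L)$. In the same way, the maximum of $\Lambda(-,X_j)$ over the sum is $\Lambda(L,X_j)$.
Thus $\dd(X_j,S)\le\dd(X_j,L)=0$, and $L=X_j\otimes S$.
\cqfd

\begin{Lem}\label{product}
If $L$ is supported on $J_1\sqcup J_2$ and no arrow joins $J_1$ and $J_2$, then $F_L=F_L|_{J_1}\,F_L|_{J_2}$.
\end{Lem}

\proof
Let $L_1$ and $L_2$ be given by Lemma~\ref{faces}(b) for $J_1$ and $J_2$. By Lemmas~\ref{Laurent} and~\ref{divide},
we may assume that $[L_1]$ involves no $X_j$ with $j\in J_2$, and vice versa. The leading factor $L'$ of
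$L_1\otimes L_2$ then satisfies $F_{L'}=F_L$. Choose a monomial $Y$ in the $X_j$, $j\in J_1$, such that
$Y[L_1]$ is a polynomial. Its terms commute with $L_2$, so their products with $L_2$ are the composition factors of
$Y\otimes L_1\otimes L_2$. Hence $F_{L'}=F\,F_{L_2}$, where $F$ involves only the $y_j$, $j\in J_1$.
Restricting to $J_1$ gives $F=F_L|_{J_1}$.
\cqfd

\section{A geometric character formula for non-real modules}\label{sec-pos}

\subsection{Statement and example}

A connected quiver has \emph{finite} (resp.\ \emph{affine}) type if it is mutation equivalent to an acyclic orientation of a Dynkin
(resp.\ extended Dynkin) diagram. We say that it has \emph{tubular} type if it is mutation equivalent to
$E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$; see \cite{BG}.

\begin{Thm}\label{thmA}
Let $\g$ be of any type, and let $L(m)$ be a simple object of $\CC^-$. Suppose that, in some seed, $L(m)$ is supported on a
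finite subquiver $J$ each of whose connected components has finite, affine or tubular type. Then there is a homomorphism
$f\colon I(m)^-\to I(m)^+$ with finite-dimensional kernel such that
\[
\chi_q^-(L(m))=m\,F_{\Ker f}.
\]
Moreover, $L(m)$ is real if and only if its class is a cluster monomial.
\end{Thm}

\begin{remark}
{\rm Each double arrow in a seed yields infinitely many non-real modules satisfying the hypothesis
(Proposition~\ref{sym}). We shall see in \S\ref{ssec-end} that double arrows occur for every $\g\ne\mathfrak{sl}_2$.}
\end{remark}

\begin{example}\label{exD4}
{\rm Let $\g$ be of type $D_4$, with trivalent node $2$ and $(2,-1)\in W^-$, and let $m=Y_{2,-5}Y_{2,-1}$.
Mutating at the three vertices $(i,-2)$, $i\neq2$, creates a double arrow from $(2,-1)$ to $(2,-3)$.
The corresponding non-real modules are the $L(m^n)$; compare \cite{Le,BC}. The proof below gives
$\chi_q^-(L(m^n))=m^nF_{K_n}$, where $K_n$ has the space $\C^n$ at the five vertices $(2,-1)$, $(i,-2)$, $(2,-3)$.
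The arrows $(2,-1)\to(i,-2)$ act by the identity, and $(2,-3)\to(2,-1)$ acts by zero. The three arrows
$(i,-2)\to(2,-3)$ act by $1$, $T$ and $-1-T$, where $T$ is a single Jordan block with generic eigenvalue.
The generic kernel corresponds instead to a diagonalizable $T$, and gives the character of the reducible module
$L(m)^{\otimes n}$ when $n\ge2$.}
\end{example}

\subsection{Proof of Theorem~\ref{thmA}}

The proof has two parts. We first determine the simple modules supported on a double arrow. We then reduce
the general case to this one.

\subsubsection{Symmetric powers}

Consider a seed with exactly two arrows $u\rightrightarrows v$. The exponents of $(X_u,X_v)$ are $(0,2)$ in $y_u$,
and $(-2,0)$ in $y_v$. Define a vector $\zeta$ by
\[
\zeta_u=1,\qquad\zeta_v=-1,\qquad \zeta_j=\max(0,\,-b_{jv},\,-b_{ju}-b_{jv})\quad(j\ne u,v).
\]
Thus, for $j\neq u,v$, the smallest exponent of $X_j$ in $X^{n\zeta}\Phi_n$ is zero.
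For the dual canonical basis attached to the Kronecker quiver itself, the analogue of the next proposition is due to Lampe \cite{La}.
For the Grassmannian $\mathrm{Gr}(4,8)$, a formula of this kind was predicted in \cite{ALS}.

\begin{Prop}\label{sym}
For every $n\ge1$ there is a simple module $H_n$ with $[H_n]=X^{n\zeta}\Phi_n$.
\end{Prop}

\proof
\emph{Step 1: the module $Z=H_1$.} The leading factor of $X'_u\otimes X'_v$ has $(g_u,g_v)=(1,-1)$, and its
$F$-polynomial is at most $(1+y_u)(1+y_v)$. By Lemma~\ref{faces}(c) this polynomial contains $y_v$ and not $y_u$.
By Lemma~\ref{Laurent} it contains $y_uy_v$. Lemmas~\ref{Laurent} and~\ref{divide} now give a simple module $Z$ of class $X^\zeta\Phi_1$.

The module $Z$ is not real. Indeed, let $x$ be the cluster variable attached to the preinjective representation
of dimension $(4,3)$. The coefficient of $y_uy_v$ in $F_x$ is $\chi(\PP^1)=2$, and the leading factor of $X_u\otimes x$ has
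$(g_u,g_v)=(3,-3)$. If $Z^{\otimes3}$ were simple, Lemma~\ref{faces}(b) would give $\Phi_1^3\le F_x$.
But $y_uy_v$ has coefficient $3$ in $\Phi_1^3$.

\smallskip
\emph{Step 2: $\dd(Z,Z)=0$.} By Lemma~\ref{faces}(a), there is an exact sequence
\[
0\to B\to X_v\otimes Z\to C\to0,\qquad [C]=X_vX^\zeta,\quad [B]=X_vX^\zeta y_v(1+y_u).
\]
The modules $C$ and $B$ are the products of $X_u$ and $X'_u$, respectively, with monomials in the $X_j$, $j\ne u,v$.
Lemma~\ref{pointed} gives $\Lambda(C,Z)=\Lambda(X_vX^\zeta,X^\zeta)=\Lambda(X_v,Z)$.
In the seed mutated at $u$ we have $y'_u=y_u^{-1}$ and $y'_v=y_v(1+y_u)^2$, so
\[
[Z]=\frac{B}{X_v\,y'_uy'_v}\,(1+y'_u+y'_uy'_v).
\]
Applying Lemma~\ref{pointed} and (\ref{compat}) in that seed, we obtain
\[
\Lambda(B,Z)-\Lambda(X_v,Z)=-\Lambda(B/X_v,\,y'_uy'_v)=0.
\]
Suppose that $\Lambda(Z,Z)>0$. By (R1), the map $\mathbf{r}_{X_v\otimes Z,\,Z}$ induces zero on $B\otimes Z$ and on $C\otimes Z$.
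So it factors through a nonzero map $C\otimes Z\to Z\otimes B$, and $C\hd Z$ is a composition factor of $Z\otimes B$.
By (R4), $C\hd Z$ is the leading factor of $C\otimes Z$, so it has $g_u=2$. But $X_u$ has exponent at most $0$
in every monomial of $[Z][B]$. This contradiction proves that $\dd(Z,Z)=0$.

\smallskip
\emph{Step 3: the classes of the symmetric powers.} We begin with an observation. Let $S$ be a composition factor of $Z^{\otimes n}$,
of class $X^{n\zeta}y_u^ay_v^bF_S$. By Lemma~\ref{faces}(c), $F_S$ contains $y_v^{[n-2a]_+}$ and $y_u^{[2b-n]_+}$.
Every monomial $y_u^{a'}y_v^{b'}$ of $\Phi_1^n$ satisfies $a'\le b'\le n$. Therefore
\begin{equation}\label{ab}
a\le b\le 2a,\qquad a+b\le n .
\end{equation}
In particular, every non-leading factor of $Z\otimes Z$ is isomorphic to $U=X^{2\zeta}y_uy_v$. This is a
cluster monomial in the $X_j$, $j\ne u,v$, so it commutes with all simple modules supported on $\{u,v\}$.

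By Step 2, the normalized $R$-matrix of $Z$ with itself is regular at $1$. Its value $\sigma$ is an involution of $Z\otimes Z$ satisfying
the braid relation, and it is not a scalar since $Z$ is not real. Changing its sign if necessary, we assume that the leading
factor occurs in the $+1$ eigenspace. We obtain compatible actions of the symmetric groups $\mathfrak{S}_n$ on the modules $Z^{\otimes n}$.
As usual, sending a Schur function to the class of the corresponding multiplicity space defines a ring homomorphism
from symmetric functions to $K_0(\CC^-)$. Let $e_n$ and $h_n$ be the classes of the exterior and symmetric powers of $Z$.

We have $e_2=cU$ with $c\ge1$. The third exterior power is a summand of the tensor product of the second one with $Z$,
so $e_3=c'U[Z]$ with $c'\ge0$. Now $e_2^2-e_1e_3=c^2U^2-c'U[Z]^2$ is the class of a module, attached to the partition $(2,2)$.
This forces $c'=0$, hence $e_k=0$ for all $k\ge3$. Next, the coefficient of $X^{3\zeta}y_uy_v$ in $h_3=e_1^3-2e_1e_2$
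is $3-2c$, so $c=1$. Thus $h_{n+1}=[Z]h_n-Uh_{n-1}$. By (\ref{Cheb}), the $n$th symmetric power $H_n$ has class $X^{n\zeta}\Phi_n$.

\smallskip
\emph{Step 4: simplicity.} Let $n\ge2$, and assume that $H_k$ is simple for $k<n$. Since $H_n$ is a direct summand of $Z\otimes H_{n-1}$,
comparing classes gives
\begin{equation}\label{split}
Z\otimes H_{n-1}\cong H_n\oplus(U\otimes H_{n-2}).
\end{equation}
For any module $S$, the embedding $U\to Z\otimes Z$ induces a linear map
\[
\Hom(Z\otimes H_{n-1},S)\longrightarrow\Hom(U\otimes H_{n-1},Z\otimes S).
\]
It is injective, because the adjoint map $Z^\vee\otimes U\to Z$, where $Z^\vee$ is the appropriate dual, is nonzero and hence surjective.

Let $S$ be a simple quotient of $Z\otimes H_{n-1}$ other than the leading factor, and let $(a,b)$ be as in Step 3.
The simple module $U\otimes H_{n-1}$ embeds in $Z\otimes S$, and its class contains $X^{(n+1)\zeta}y_uy_v$.
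So $a,b\le1$, and (\ref{ab}) gives $a=b=1$. It follows that $S\cong U\otimes H_{n-2}$, and that $U\otimes H_{n-1}$ is the leading
factor of $Z\otimes S$. Hence $\dim\Hom(Z\otimes H_{n-1},S)=1$, and by (\ref{split}), $S$ is not a quotient of $H_n$.

So the head of $H_n$ is its leading factor. The same argument with all arrows reversed, using the projection
$Z\otimes Z\to U$, shows that the socle of $H_n$ is also its leading factor. This factor has multiplicity one, so $H_n$ is simple.
\cqfd

\begin{Lem}\label{gR}
For any potential, the $g$-vector of $R_n(\lambda)$, extended by zero outside $\{u,v\}$, is at least $n\zeta$, with equality at $u$ and $v$.
If the potential is rigid, it equals $n\zeta$ for all but finitely many $\lambda$.
\end{Lem}

\proof
We use (\ref{gvec}). The assertion at $u$ and $v$ is clear. Let $j\ne u,v$. If $\{j,u,v\}$ carries no oriented cycle, then
$\gamma_j=0$, and $g_j$ is $n$ times the number of arrows from $j$ to $\{u,v\}$. This is $n\zeta_j$.

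Otherwise there are $p>0$ arrows $j\to u$ and $p'>0$ arrows $v\to j$, and $\zeta_j=[p-p']_+$. The cubic terms of the potential on
these three vertices form a tensor in $\C^2\otimes\C^p\otimes\C^{p'}$, that is, a pencil of $p'\times p$ matrices.
The map $\gamma_j\colon\C^{np}\to\C^{np'}$ is block triangular, and its diagonal blocks are the value of the pencil at $\lambda$.
So $g_j\ge n\zeta_j$, with equality if this value has maximal rank. If the potential is rigid, so is its restriction to $\{j,u,v\}$.
In degree three, this says that the tangent space to the $GL_2\times GL_p\times GL_{p'}$-orbit of the tensor is the whole space.
The orbit is therefore open, and the pencil has maximal rank for all but finitely many $\lambda$.
\cqfd

\subsubsection{Reduction to a double arrow}

\begin{Prop}\label{normal}
Let $J$ be connected, of finite, affine or tubular type, and let $g\in\Z^J$. There is a sequence of mutations in $J$, acting on $g$ by {\rm(\ref{trop})},
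after which one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $g\ge0$;
\item[{\rm(ii)}] for some double arrow $u\rightrightarrows v$ and some $n\ge1$, we have $g\ge n\zeta|_J$, with equality at $u$ and $v$.
\end{itemize}
\end{Prop}

\proof
The quiver $J$ is that of a cluster-tilting object in the cluster category of a Dynkin quiver, or of a weighted projective line $\XX$ of
domestic or tubular type. This category is the generalized cluster category of a non-degenerate potential on $J$, and all its cluster-tilting
objects are related by mutations \cite{CK,BKL,BG,GG}. With respect to a cluster-tilting object $T$, an object $Y$ corresponds to a decorated
representation. Its dimension vector is $(\dim\Ext^1(T_j,Y))_j$, and its decoration counts the summands $T_j$ of $Y$.

Let $Y$ be given by a very general presentation with $g$-vector $g$. By \cite[Theorem 1.3 and its proof]{P}, the $g$-vectors of $Y$ in all other seeds
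are given by (\ref{trop}). By the canonical decomposition of presentations \cite{DF,P}, $Y$ is a direct sum of indecomposable objects,
each very general for its own $g$-vector, with no extensions between two different summands.
If $Y$ is rigid, it lies in $\mathrm{add}\,T$ for some cluster-tilting object $T$, and we get (i).

Otherwise we are in the case of a weighted projective line. The objects are then the coherent sheaves on $\XX$, and
$\Ext^1(Y',Y'')=\Ext^1_\XX(Y',Y'')\oplus\Ext^1_\XX(Y'',Y')^*$. Only countably many indecomposable sheaves lie outside the homogeneous tubes.
The presentation of a non-rigid object does not have an open orbit, so every non-rigid summand of $Y$ lies in a homogeneous tube.
By the Riemann-Roch formula, such a sheaf has extensions with every indecomposable sheaf of another slope. So all summands of $Y$ have the same slope.

The rigid summands lie in the exceptional tubes of this slope, whose ranks $p_i$ satisfy $\sum_i(p_i-1)=|J|-2$.
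A maximal rigid object in a tube of rank $p$ has $p-1$ summands \cite{BMV}. So the rigid summands of $Y$ lie in $\mathrm{add}\,T_0$,
for a rigid object $T_0$ of the same slope with $|J|-2$ summands. Complete $T_0$ to a cluster-tilting object $T_0\oplus T_u\oplus T_v$.
The homogeneous summands of $Y$ have no extensions with $T_0$, so they correspond to indecomposable representations supported on $\{u,v\}$.
They are not rigid, so they do not correspond to cluster variables. In these mutation classes two vertices are joined by at most two arrows.
Hence $\{u,v\}$ is a Kronecker quiver and the representations are regular. Lemma~\ref{gR} now gives (ii).
\cqfd

\subsubsection{Proof of the theorem}

Put $L=L(m)$, and apply Proposition~\ref{normal} to the restriction of $g(L)$ to each component $J'$ of $J$.
By Lemma~\ref{faces}(b), we have $F_L|_{J'}=1$ in case (i). In case (ii) we have $F_L|_{J'}=\Phi_n$, by comparison with the
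product of $H_n$ and a monomial in the $X_j$, $j\ne u,v$. By Lemma~\ref{product}, in the resulting seed,
\[
F_L=F_M,\qquad M=\bigoplus_{i} R_{n_i}(\lambda_i),
\]
with one summand for each component in case (ii). If $M=0$, then $L$ is a cluster monomial. If not, then $L\otimes L$ is not simple,
by Lemma~\ref{faces}(b) and because $\Phi_n^2\ne\Phi_{2n}$. This proves the last assertion of the theorem.

Choose the $\lambda_i$ generic. By Lemma~\ref{gR}, the $g$-vector of $M$ is $\sum_in_i\zeta^{(i)}$, where $\zeta^{(i)}$ is attached to the $i$th double arrow.
By Lemma~\ref{Laurent} and the definition of $\zeta$, the vector $\nu=g(L)-\sum_in_i\zeta^{(i)}$ is nonnegative.
So $(M,\nu)$ has the same $g$-vector and $F$-polynomial as $L$. Mutating back to $\Sigma_0$, we obtain a finite-dimensional
$A$-module $K$ and a vector $\nu'\ge0$ such that
\[
\chi_q^-(L)=mF_K,\qquad g_j(m)=\dim\Ext^1(S_j,K)-\dim\Hom(S_j,K)+\nu'_j .
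\]
We have $F_K|_{\{j\}}=(1+y_j)^{\dim\Hom(S_j,K)}$, so Lemma~\ref{faces}(c) gives $\dim\Hom(S_j,K)=[-g_j(m)]_+$.
It follows that $\dim\Ext^1(S_j,K)\le[g_j(m)]_+$. Therefore, in a minimal injective copresentation $0\to K\to I^0\to I^1$,
we have $I^0=I(m)^-$, and $I^1$ is a direct summand of $I(m)^+$. This gives the required homomorphism $f$.
\cqfd

\section{The range of the formula}\label{sec-neg}

\subsection{Statements}

\begin{Thm}\label{thmB}
Let $\g$ be any simple Lie algebra of rank at least $2$. There is a simple object $L(m)$ of $\CC^-$ such that
$\chi_q^-(L(m))\ne mF_K$ for every finite-dimensional $A$-module $K$.
\end{Thm}

For $\g$ simply laced and $\ell\ge1$, let $\CC_\ell\subset\CC^-$ be the subcategory of \cite{HL1}, shifted so that its simple objects
are the $L(m)$ with $m$ a monomial in the $Y_{i,r}$, $-2\ell-1\le r\le0$.

\begin{Thm}\label{thmC}
Let $\g$ be of type $A$, $D$, $E$, with Coxeter number $h$. The following are equivalent.
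\begin{itemize}
\item[{\rm(a)}] For every simple object $L(m)$ of $\CC_\ell$, we have $\chi_q^-(L(m))=mF_K$, where $K$ is the finite-dimensional kernel of some homomorphism $I(m)^-\to I(m)^+$.
\item[{\rm(b)}] For every simple object $L(m)$ of $\CC_\ell$, we have $\chi_q^-(L(m))=mF_K$ for some finite-dimensional $A$-module $K$.
\item[{\rm(c)}] $(h-2)(\ell-1)\le4$.
\end{itemize}
\end{Thm}

\begin{remark}
{\rm The failure is not caused by truncation. Setting some variables to zero in an $F$-polynomial gives the $F$-polynomial of the largest
submodule vanishing at the corresponding vertices. So a formula for the complete $q$-character, over the Jacobian algebra of the
doubly infinite quiver, would imply one for the truncated $q$-character.}
\end{remark}

\subsection{Proof of Theorems~\ref{thmB} and~\ref{thmC}}

Put $J_\ell=\{(i,r)\in W^-\mid r\ge-2\ell+1\}$. The ring $K_0(\CC_\ell)$ is the cluster subalgebra with mutable vertices $J_\ell$
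and one frozen vertex below $J_\ell$ in each column, and its fundamental modules are cluster variables \cite{HL2,Q,KKOP2}.
In particular, all simple objects of $\CC_\ell$ are supported on $J_\ell$ in $\Sigma_0$.
Below, $\CC$ denotes $\CC^-$ or $\CC_\ell$. In the second case, all mutations and all subquivers are taken within $J_\ell$.

\subsubsection{Changing the seed}

Let $\Sigma$ be a seed and $J$ a finite subquiver. Call $(\Sigma,J)$ \emph{realizable} if, for every simple object $L$ of $\CC$,
the polynomial $F_L|_J$ is the $F$-polynomial of a representation of $J$. This property passes to full subquivers of $J$.

\begin{Lem}\label{transport}
\begin{itemize}
\item[{\rm(a)}] Suppose that every simple object of $\CC$ satisfies {\rm(\ref{HL})} for some $A$-module $K$.
Then $(\Sigma_0,J)$ is realizable for all $J$, and so is $(\mu_k\Sigma_0,J)$ if $k\notin J$.
\item[{\rm(b)}] Suppose that $(\Sigma,J)$ is realizable and $J$ is acyclic. If $\Sigma'$ is obtained from $\Sigma$ by mutations in $J$,
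then $(\Sigma',J)$ is realizable, by representations satisfying the relations of the potential obtained from $0$ by these mutations.
\end{itemize}
\end{Lem}

\proof
(a) The first assertion is clear. By (\ref{mutF}), the $F$-polynomial of $L$ in $\mu_k\Sigma_0$ is the product of a Laurent monomial
and $(1+y'_k)^cF_{K'}(y')$, for some $c\in\Z$. Comparing constant terms, the monomial is $1$. Now set $y'_k=0$.

(b) By Lemma~\ref{faces}(b) and (c), we may replace $L$ by a simple module supported on $J$. Write $[L]=X^gF_N$, where $N$ is a
representation of $J$. Fix $j\in J$. Put $e_k=\dim N_k$ if there is a nontrivial path from $j$ to $k$ in $J$, and $e_k=0$ otherwise.
Then $P_e=(1+y_j)^{\dim N_j}$, and Lemma~\ref{Laurent} gives
\[
g_j\ge\sum_{j\to k}\dim N_k-\dim N_j .
\]
The right-hand side is the $j$th component of the $g$-vector of $N$ for the zero potential. So $g|_J$ is the $g$-vector of a
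decorated representation $(N,\nu)$, and the claim follows from \S\ref{ssec-DWZ}.
\cqfd

\subsubsection{A quiver with six vertices}

Call a representation $N$ of a subquiver of a seed \emph{good} if $F_N=F_L$ for some simple object $L$ of $\CC^-$.
Let $N$ be good and let $j$ be a vertex. By Lemma~\ref{faces}(a), the following two representations are again good:
\begin{equation}\label{ops}
\begin{array}{l}
\mbox{the largest subrepresentation of $N$ vanishing at $j$;}\\
\mbox{the quotient of $N$ by the subrepresentation generated by $N_j$.}
\end{array}
\end{equation}

\begin{Lem}\label{indec}
A good representation $R$ of a double arrow $u\rightrightarrows v$, of dimension $(n,n)$ or $(n,n\pm1)$ with $n\ge1$, is indecomposable.
\end{Lem}

\proof
By \S\ref{ssec-Kr}, Lemma~\ref{faces}(b) and Proposition~\ref{sym}, $F_R$ is the $F$-polynomial of a rigid representation or of some $R_k(\lambda)$.
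In view of the dimension vector, $F_R=F_{R'}$ with $R'$ indecomposable. Put $\theta(e)=e_u\dim R_v-e_v\dim R_u$.
Then $\theta\le0$ on all subrepresentations of $R'$.

The subrepresentations of $R$ maximizing $\theta$ are closed under intersection (compare \cite{BKT,F}). The smallest one is the only
subrepresentation with its dimension vector, so it contributes a monomial to $F_R$. Hence the maximum is $0$, and $R$ is $\theta$-semistable.
In dimension $(n,n\pm1)$, it follows that $R$ is stable, hence indecomposable. In dimension $(n,n)$, it follows that $R$ is regular.
The number of its indecomposable summands is then $\sum_\lambda\dim\Hom(R_1(\lambda),R)$. This is the coefficient of $y_uy_v$ in $F_R=\Phi_n$, which is $1$.
\cqfd

Let $\Theta$ be the quiver with vertices $u,v,w_1,w_2,w_3,s$ and arrows
\[
\alpha_1,\alpha_2\colon u\to v,\qquad\beta_k\colon v\to w_k,\qquad\delta_k\colon w_k\to u\quad(k=1,2,3),\qquad s\to v .
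\]
Put $\alpha_3=-\alpha_1-\alpha_2$, and consider the potential $\mathcal{W}=\sum_{k=1}^3\alpha_k\delta_k\beta_k$.
Its relations are $\beta_k\alpha_k=0$, $\alpha_k\delta_k=0$ and $\delta_1\beta_1=\delta_2\beta_2=\delta_3\beta_3$.

Let $T_n$ $(n\ge4)$ be the tree obtained from the extended Dynkin diagram $\widetilde D_n$ by attaching a new vertex to one of its four leaves.
Orient $T_4$ as $w_k\to u\to v\leftarrow s$, with zero potential. Mutating at $u$, and then at $w_1,w_2,w_3$, gives $(\Theta,\mathcal{W})$.
Indeed, before reduction we get three arrows $\alpha_k\colon u\to v$, one arrow $\varepsilon\colon v\to u$, and the potential
$\sum_k\alpha_k(\varepsilon+\delta_k\beta_k)$.

\begin{Prop}\label{bad}
Suppose that a seed has $\Theta$ as a full subquiver. There is a simple object $L$ of $\CC$, supported on $\Theta$, such that $F_L$ is not
the $F$-polynomial of any representation of $(\Theta,\mathcal{W})$.
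\end{Prop}

\proof
Let $P_d$ be the space of binary forms of degree $d$. Let $\phi_1,\phi_2$ be a basis of $P_1$, and $\phi_3=-\phi_1-\phi_2$.
Define a representation $E$ of $(\Theta,\mathcal{W})$ by
\[
E_u=P_4,\qquad E_v=E_s=P_5,\qquad E_{w_k}=P_5/\phi_kP_4 .
\]
The arrow $\alpha_k$ is multiplication by $\phi_k$, $\beta_k$ is the projection, $\delta_k=0$, and $s\to v$ is the identity.
Then $\End(E)=\C$. The map $\gamma_u$ is surjective, each $\gamma_{w_k}=\alpha_k$ is injective, and $\gamma_v=\gamma_s=0$. So
\[
g_u=12-3-5=4,\qquad g_v=3-6=-3,\qquad g_{w_k}=-1,\qquad g_s=0,
\]
and the $E$-invariant is $1+20-18-3=0$. Mutating back to $T_4$, we get a rigid decorated representation of an acyclic quiver,
and this corresponds to a cluster monomial \cite{CK}. Hence $\CC$ contains a cluster monomial $x$ with $F_x=F_E$ and $g_s(x)=0$.

Let $L$ be obtained from $x$ by applying the operation $X_s\hd-$ four times. By Lemma~\ref{faces}(a) and its proof,
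\[
g_s(L)=4,\qquad F_L\le F_E,\qquad F_L|_{y_s=0}=F_E|_{y_s=0},\qquad\deg_{y_s}F_L\le2 .
\]
Suppose that $F_L=F_N$ for a representation $N$ of $(\Theta,\mathcal{W})$. Then $N$ is good.

\smallskip
\emph{The representation $N$ is a pencil of quintics.} Let $N'$ and $E'$ be obtained from $N$ and $E$ by replacing the space at $s$ by $0$.
Then $F_{N'}=F_{E'}$, so $N'$ and $E'$ have the same dimension vector $e$. Since $y_{w_k}$ occurs in $F_{E'}$, the arrows $\delta_k$ act by zero on $N$.
By (\ref{ops}) and Lemma~\ref{indec}, the representation $N_u\rightrightarrows N_v$ is indecomposable. We identify it with $P_4\rightrightarrows P_5$.
If $\beta_k$ were zero on $N$, deleting $N_{w_k}$ from $N'$ would give a subrepresentation, the only one with its dimension vector.
Since $E'$ has no subrepresentation of that dimension vector, $\beta_k\ne0$. The relation $\beta_k\alpha_k=0$ then gives $\Ker\beta_k=\phi_kP_4$.

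The coefficient of $y^e$ in $F_N$ is $(1+y_s)^{\dim N_s}$, and $X_s$ has exponent $4-6=-2$ in $X^{g(L)}y^e$.
By Lemma~\ref{Laurent}, $\dim N_s=2$. Since $y_s$ is not a term of $F_E$, the map $N_s\to N_v$ is injective.
So $N_s$ is a two-dimensional subspace $V\subset P_5$.

\smallskip
\emph{The pencil $V$ has no base point.} Apply the second operation of (\ref{ops}) at $w_1,w_2,w_3$ and $s$.
The result is $P_4\rightrightarrows P_5/V$, of dimension $(5,4)$. By Lemma~\ref{indec} it is indecomposable, hence preinjective.
Evaluation at a base point would map it onto a regular representation of dimension $(1,1)$, which is impossible.
In particular $V\cap\phi_kP_4$ is a line, spanned by $\phi_kf_k$ for some $f_k\in P_4$.

\smallskip
\emph{Each $f_k$ is a fourth power.} The largest subrepresentation of $N$ vanishing at $w_k$ has the spaces
$\phi_kP_3$, $\phi_kP_4$ and $\C\phi_kf_k$ at $u$, $v$ and $s$. Apply to it the second operation of (\ref{ops}) at the other two vertices $w_j$ and at $s$.
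The result is isomorphic to $P_3\rightrightarrows P_4/\C f_k$. By Lemma~\ref{indec}, this is some $R_4(\lambda)$.
Evaluation at a root of $f_k$ maps it onto the regular simple representation attached to that root. So $f_k$ has only one root.

\smallskip
The three quintics $\phi_kf_k$ are pairwise non-proportional. Indeed, the root of $\phi_k$ is the only root of $\phi_kf_k$ with odd multiplicity.
So $V$ defines a map $\PP^1\to\PP^1$ of degree $5$ with three distinct fibres, each containing a point of multiplicity at least $4$.
Its ramification divisor has degree at least $9$. But the Riemann-Hurwitz formula says that this degree is $8$, a contradiction.
\cqfd

\subsubsection{Proof of the theorems}\label{ssec-end}

We claim that $(\Sigma,J)$ is never realizable when $J$ is an orientation of some $T_n$.
All orientations of a tree are related by mutations at sinks and sources, so by Lemma~\ref{transport}(b) we may choose the orientation.
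For $n=4$, the claim follows from Lemma~\ref{transport}(b) and Proposition~\ref{bad}.
For $n\ge5$, take an edge $a\to b$ in the central chain of $\widetilde D_n$, and orient all other edges at $a$ towards $a$.
Mutating at $a$ and deleting $a$ contracts this edge and gives $T_{n-1}$. The claim follows by induction.

If $\g$ has rank at least $2$, its Dynkin diagram contains $A_2$ or a multiple edge. In both cases the Appendix exhibits a full subquiver of shape $T_n$,
either in $\Sigma_0$ or in a seed $\mu_k\Sigma_0$, where it avoids $k$. Theorem~\ref{thmB} now follows from Lemma~\ref{transport}(a).

Let $\g$ be simply laced. If $(h-2)(\ell-1)\ge5$, one of the following holds:
\begin{itemize}
\item $\ell=2$ and the Dynkin diagram contains $A_6$ or $D_5$;
\item $\ell=3$ and it contains $A_4$ or $D_4$;
\item $\ell\in\{4,5\}$ and it contains $A_3$;
\item $\ell\ge6$ and it contains $A_2$.
\end{itemize}
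In each case the Appendix exhibits such a subquiver within $J_\ell$. This proves (b)$\Rightarrow$(c) in Theorem~\ref{thmC}.

If $(h-2)(\ell-1)\le3$, then $J_\ell$ has finite type. If $(h-2)(\ell-1)=4$, then $(\g,\ell)$ is $(A_2,5)$, $(A_5,2)$, $(A_3,3)$ or $(D_4,2)$,
and $J_\ell$ has type $E_8^{(1,1)}$, $E_8^{(1,1)}$, $E_7^{(1,1)}$ or $E_6^{(1,1)}$, respectively; see \cite[\S13]{HL1} and \cite{BG}.
So (c)$\Rightarrow$(a) follows from Theorem~\ref{thmA}. The implication (a)$\Rightarrow$(b) is trivial.
\cqfd

\section{Appendix}

We describe a tree $T_n$ by four lists: two leaves of $\widetilde D_n$, the central chain, the other two leaves, and the extra vertex.
The extra vertex is attached to the last leaf listed.

\subsection{Simply laced types}

Number the rows of $J_\ell$ by $\rho=0,\dots,2\ell-1$. We count from the bottom or from the top, whichever gives the parity used below;
the second choice reverses all arrows, which is harmless. The neighbours of $(i,\rho)$ are $(i,\rho\pm2)$, and $(i',\rho\pm1)$ for $i'$ adjacent to $i$.
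The trivalent node is $2$ in $D_4$, and $3$ in $D_5$, whose long arm is $1,2$. The following are full subquivers of $J_\ell$.
\[
\begin{array}{c|c||c|c|c|c}
\mbox{diagram}&\ell&\mbox{leaves}&\mbox{chain}&\mbox{leaves}&\mbox{extra}\\ \hline
A_6&2&(1,0),(2,3)&(2,1),(3,0),(4,1)&(4,3),(5,0)&(6,1)\\
D_5&2&(4,0),(5,0)&(3,1)&(3,3),(2,0)&(1,1)\\
A_4&3&(1,0),(3,0)&(2,1),(2,3)&(1,4),(3,4)&(4,5)\\
D_4&3&(1,0),(3,0)&(2,1)&(4,0),(2,3)&(2,5)\\
A_3&4&(1,0),(3,0)&(2,1),(2,3)&(1,4),(3,4)&(3,6)
\end{array}
\]
For $A_2$ and $\ell=6$, a vertex is determined by $\rho\in\{0,\dots,11\}$, and the arrows are $\rho\to\rho+2$ and $\rho\to\rho-1$.
Away from the vertex $5$, mutation at $5$ removes the arrows $4\to3$, $4\to6$, $7\to6$ and creates $3\to7$. The new quiver contains the full subquiver
\[
0,\,4\ \mid\ 2,\,3,\,7,\,8\ \mid\ 6,\,10\ \mid\ 11 .
\]

\subsection{Non simply laced types}

Let $i,i'$ be adjacent nodes with $d_i=1$ and $d_{i'}=t\in\{2,3\}$. Over these two nodes, the arrows of $G^-$ are
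\[
(i,r)\to(i,r+2),\quad (i',r)\to(i',r+2t),\quad (i,r)\to(i',r-1),\quad (i',r)\to(i,r-2t+1).
\]
For $(i,r)\in W^-$ with $r\le-4t-2$, we get a full subquiver of shape $T_7$:
\[
\begin{array}{ll}
\mbox{leaves:}&(i,r+4t-2),\ (i,r+4t+2);\\
\mbox{chain:}&(i,r+4t),\ (i',r+4t-1),\ (i',r+2t-1),\ (i,r);\\
\mbox{leaves:}&(i,r+2),\ (i,r-2);\\
\mbox{extra:}&(i,r-4).
\end{array}
\]

\begin{thebibliography}{KKOP2}
\footnotesize

\bibitem[ALS]{ALS}{\sc N. Arkani-Hamed, T. Lam, M. Spradlin}, \emph{Non-perturbative geometries for planar $\mathcal N=4$ SYM amplitudes}, J. High Energy Phys. (2021), no. 3, 065.

\bibitem[BC]{BC}{\sc M. Brito, V. Chari}, \emph{Higher order Kirillov-Reshetikhin modules, imaginary modules and monoidal categorification for $U_q(A_n^{(1)})$}, arXiv:2207.11731.

\bibitem[BG]{BG}{\sc M. Barot, C. Geiss}, \emph{Tubular cluster algebras I: categorification}, Math. Z. {\bf 271} (2012).

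\bibitem[BKL]{BKL}{\sc M. Barot, D. Kussin, H. Lenzing}, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. {\bf 362} (2010).

\bibitem[BKT]{BKT}{\sc P. Baumann, J. Kamnitzer, P. Tingley}, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. IH\'ES {\bf 120} (2014).

\bibitem[BMV]{BMV}{\sc A. Buan, B. Marsh, D. Vatne}, \emph{Cluster structures from 2-Calabi-Yau categories with loops}, Math. Z. {\bf 265} (2010).

\bibitem[C]{C}{\sc P. Cao}, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[CFM]{CFM}{\sc P. Cao, R. Fujita, K. Murakami}, \emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[CK]{CK}{\sc P. Caldero, B. Keller}, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006).

\bibitem[CZ]{CZ}{\sc P. Caldero, A. Zelevinsky}, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. {\bf 6} (2006).

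\bibitem[DF]{DF}{\sc H. Derksen, J. Fei}, \emph{General presentations of algebras}, Adv. Math. {\bf 278} (2015).

\bibitem[DWZ1]{DWZ1}{\sc H. Derksen, J. Weyman, A. Zelevinsky}, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. {\bf 14} (2008).

\bibitem[DWZ2]{DWZ2}{\sc H. Derksen, J. Weyman, A. Zelevinsky}, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem[F]{F}{\sc J. Fei}, \emph{Combinatorics of $F$-polynomials}, arXiv:1909.10151.

\bibitem[FQ]{FQ}{\sc R. Fujita, F. Qin}, \emph{Freezing operators in representation theory of quantum loop algebras}, arXiv:2601.00687.

\bibitem[FR]{FR}{\sc E. Frenkel, N. Reshetikhin}, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. {\bf 248} (1999).

\bibitem[GG]{GG}{\sc C. Geiss, R. Gonz\'alez-Silva}, \emph{Tubular Jacobian algebras}, Algebr. Represent. Theory {\bf 18} (2015).

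\bibitem[GLS]{GLS}{\sc C. Geiss, B. Leclerc, J. Schr\"oer}, \emph{Factorial cluster algebras}, Doc. Math. {\bf 18} (2013).

\bibitem[GTL]{GTL}{\sc S. Gautam, V. Toledano Laredo}, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. {\bf 29} (2016).

\bibitem[HL1]{HL1}{\sc D. Hernandez, B. Leclerc}, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. {\bf 154} (2010).

\bibitem[HL2]{HL2}{\sc D. Hernandez, B. Leclerc}, \emph{A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules}, J. Eur. Math. Soc. {\bf 18} (2016), arXiv:1303.0744.

\bibitem[KK]{KK}{\sc M. Kashiwara, M. Kim}, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. {\bf 155} (2019).

\bibitem[KKKO]{KKKO}{\sc S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh}, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. {\bf 151} (2015).

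\bibitem[KKOP1]{KKOP1}{\sc M. Kashiwara, M. Kim, S.-j. Oh, E. Park}, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. {\bf 156} (2020).

\bibitem[KKOP2]{KKOP2}{\sc M. Kashiwara, M. Kim, S.-j. Oh, E. Park}, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. {\bf 236} (2024).

\bibitem[KM]{KM}{\sc A. Kleshchev, R. Muth}, \emph{Imaginary Schur-Weyl duality}, Mem. Amer. Math. Soc. {\bf 245} (2017).

\bibitem[La]{La}{\sc P. Lampe}, \emph{A quantum cluster algebra of Kronecker type and the dual canonical basis}, Int. Math. Res. Not. (2011).

\bibitem[Le]{Le}{\sc B. Leclerc}, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups {\bf 8} (2003).

\bibitem[M]{M}{\sc P. McNamara}, \emph{Representations of Khovanov-Lauda-Rouquier algebras III: symmetric affine type}, arXiv:1407.7304.

\bibitem[N]{N}{\sc A. Negu\c{t}}, \emph{Quiver moduli and quantum loop algebras}, arXiv:2509.20815.

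\bibitem[P]{P}{\sc P.-G. Plamondon}, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem[Q]{Q}{\sc F. Qin}, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. {\bf 166} (2017).

\bibitem[S1]{S1}{\sc H. Sakamoto}, \emph{Classification of real and imaginary modules of quantum affine algebras in monoidal categorifications of affine cluster algebras}, arXiv:2512.09631.

\bibitem[S2]{S2}{\sc H. Sakamoto}, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[VV]{VV}{\sc M. Varagnolo, E. Vasserot}, \emph{Non symmetric quantum loop groups and $K$-theory}, arXiv:2308.01809.

\end{thebibliography}
\end{document}
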